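\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\k{\kappa}
\def\e{\varepsilon}
\def\un{\mathbf{1}}

\title[Local limit theorems for a transient RWRE]{Local limit theorems for a transient random walk\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random environment, local limit theorem, stable law, slowdown, maximum local time}

\begin{document}

\begin{abstract}
We study the nearest neighbour random walk $X$ in an i.i.d.\ environment on $\Z$, under the assumptions of Kesten, Kozlov and Spitzer with index $\k>0$. We prove that their annealed limit theorem holds in local form, both for the position and for the hitting times. Such a result was known only in the diffusive case $\k>2$. When $0<\k<2$, we obtain a single equivalent of $\P(X_n=x)$, valid uniformly from the origin up to the typical positions. For every $\k>0$, we also determine the local slowdown probabilities and the return probability, with their constants. No ellipticity is assumed. The main step is a local estimate for the duration of a regeneration cycle, obtained by studying this duration together with the maximum local time.
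\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}

Let $\omega=(\omega_x,\ x\in\Z)$ be i.i.d.\ random variables with values in $(0,1)$. Given $\omega$, let $(X_n,\ n\ge0)$ be the Markov chain which jumps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its law when $X_0=y$ is the \emph{quenched law} $P^y_\omega$, and $P_\omega:=P_\omega^0$. Averaging $P_\omega$ over the environment gives the \emph{annealed law} $\P$, with expectation $\E$. The process $X$ is called a random walk in random environment (RWRE).

Set $\rho_x:=(1-\omega_x)/\omega_x$. Our only assumption is that, for some $\k>0$,
\begin{equation}\label{hyp}
\E[\rho_0^\k]=1,\qquad \E[\rho_0^\k\log^+\rho_0]<\infty,\qquad \log\rho_0\text{ is nonarithmetic}.
\end{equation}
Then $\E[\log\rho_0]<0$. By Solomon \cite{Sol}, $X_n\to+\infty$ and $X_n/n\to v$ almost surely, where $v=0$ if $\k\le1$ and $v=(1-\E\rho_0)/(1+\E\rho_0)$ if $\k>1$. The annealed limit laws of $X_n$ were found in 1975 by Kesten, Kozlov and Spitzer \cite{KKS}; they are Gaussian only when $\k\ge2$. The parameters of the non-Gaussian laws were identified by Enriquez, Sabot and Zindy \cite{ESZ} for $\k<1$, and by the same authors with Tournier \cite{ESTZ} for $1\le\k<2$.

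The subject of this paper is the probability $\P(X_n=x)$ of a single site. It vanishes unless $x$ and $n$ have the same parity, which we write $x\equiv n$.

\subsection{Local probabilities}

In the diffusive case $\k>2$, Dolgopyat and Goldsheid \cite{DG13} proved a quenched local limit theorem and deduced the annealed one from it. They extended both to strips in \cite{DG19}, which also surveys the subject. A related result for walks which never step back is due to Leskel\"a and Stenlund \cite{LS}. In the recurrent case, the annealed local limit theorem was obtained by Devulder \cite{Dev23}.

To our knowledge, the transient case with $0<\k\le2$ has remained open. The route of \cite{DG13} is closed for $\k<2$, because there is no quenched limit law (Peterson and Zeitouni \cite{PZ}, Peterson \cite{Pet}).

Positions far to the left of the typical ones have been studied through the distribution function. The polynomial order of $\P(X_n<x)$ was found by Dembo, Peres and Zeitouni \cite{DPZ} and by Fribergh, Gantert and Popov \cite{FGP}. Buraczewski and Dyszewski \cite{BD} gave an equivalent of this probability, when $\rho_0$ has a moment of order larger than $\k$ and $x$ is separated from the typical zone by a logarithmic factor. Finally, Bakai \cite{Bak} obtained exact asymptotics for point probabilities of hitting times, in the range where they are exponentially small.

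\subsection{Results}

Let $H(x):=\inf\{n\ge0,\ X_n=x\}$, and let
$$
R_x:=1+\rho_{x+1}+\rho_{x+1}\rho_{x+2}+\cdots,\qquad x\in\Z.
$$
Kesten's constant is $C_K:=\lim_{t\to\infty}t^\k\,\P(R_0>t)\in(0,\infty)$, see Fact \ref{factKG}. We set
$$
m_\k:=\E[\rho_0^\k\log\rho_0],\qquad A:=2^\k\,\k\,\Gamma(1+\k)\,C_K^2\,m_\k .
$$
The scaling and centering functions are
$$
a(x):=\begin{cases}x^{1/\k},&\k<2,\\ \sqrt{x\log x},&\k=2,\\ \sqrt x,&\k>2,\end{cases}
\qquad\quad
b(x):=\begin{cases}0,&\k<1,\\ x\,\E_Q[\tau\wedge x]/\mu,&\k=1,\\ x/v,&\k>1.\end{cases}
$$
Here $\tau$ and $D$ are the duration and the length of a regeneration cycle, $Q$ is its law and $\mu=\E_Q[D]$; see Section \ref{subWalk}. When $\k=1$, $b(x)\sim Ax\log x$.

If $\k<2$, let $f$ be the stable density with characteristic function
$$
t\mapsto\exp\int_0^\infty\big(e^{itu}-1-it\,e_\k(u)\big)\frac{\k A}{u^{1+\k}}\,du,
$$
where $e_\k(u)$ equals $0$, $u\wedge1$ or $u$ according as $\k<1$, $\k=1$ or $\k>1$. If $\k\ge2$, let $f$ be the centered Gaussian density with variance $A$ for $\k=2$, and $\E_Q[(\tau-D/v)^2]/\mu$ for $\k>2$. In this notation the classical result reads as follows.

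\begin{theo}[Kesten, Kozlov and Spitzer \cite{KKS}; see also \cite{ESZ,ESTZ}]\label{thKKS}
Under $\P$, as $x\to\infty$, $(H(x)-b(x))/a(x)$ converges in distribution to the law with density $f$.
\end{theo}

The limit laws of $X_n$ follow by inversion. Our first result is their local form.

\begin{theo}\label{thLLT}
{\bf (i)} Let $0<\k<1$. Define the Mittag-Leffler density $f^*(u):=\k^{-1}u^{-1-1/\k}f(u^{-1/\k})$ for $u>0$, and $f^*(0):=A$. Then
$$
\lim_{n\to\infty}\ \sup_{x\ge0,\ x\equiv n}\big|n^\k\,\P(X_n=x)-2f^*(x/n^\k)\big|=0 .
$$
{\bf (ii)} Let $\k\ge1$. Define $x_n$ by $b(x_n)=n$, and $w_n:=x_na(x_n)/n$. Then
$$
\lim_{n\to\infty}\ \sup_{x\in\Z,\ x\equiv n}\Big|w_n\,\P(X_n=x)-2f\Big(\frac{x_n-x}{w_n}\Big)\Big|=0 .
$$
\end{theo}

For $\k>1$ we have $x_n=vn$ and $w_n=v\,a(vn)$. For $\k=1$ we have $x_n\sim n/(A\log n)$ and $w_n\sim n/(A\log n)^2$.

In the stable case, one formula gives an equivalent of $\P(X_n=x)$ all the way from the origin to the typical zone.

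\begin{theo}\label{thUniform}
Let $0<\k<2$. Fix $y_0\in\R$, with $y_0>0$ if $\k<1$. As $n\to\infty$,
$$
\P(X_n=x)\sim 2\,\frac{n+(\k-1)b(x)}{\k\,x^{1+1/\k}}\ f\Big(\frac{n-b(x)}{x^{1/\k}}\Big),
$$
uniformly in the integers $x\ge1$ such that $x\equiv n$ and $n-b(x)\ge y_0\,x^{1/\k}$.
\end{theo}

The part of this statement which concerns slowdown holds for every $\k$.

\begin{theo}\label{thSlow}
Let $\k>0$, let $x=x(n)\ge0$ satisfy $x\equiv n$, and set $h:=n-b(x)$. Assume that $h>0$ and $a(x)/h\to0$ if $\k<2$, and that $h\ge\sqrt n\log n$ if $\k\ge2$. Then, as $n\to\infty$,
$$
\P(X_n=x)\sim\frac{2A}{h^{\k}}+\frac{2\k A\,b(x)}{h^{1+\k}} .
$$
\end{theo}

The first term comes from walks which are inside a trap at time $n$. The second one comes from walks which lost a time $h$ in an earlier trap and are moving again. Two special cases are worth stating.

\begin{cor}
For every $\k>0$,
$$
\P(X_{2n}=0)\sim 2\k\,\Gamma(1+\k)\,C_K^2\,m_\k\;n^{-\k}.
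$$
If $\k>1$, $x\ge0$, $x\equiv n$ and $x/n\to u\in[0,v)$, then
$$
\P(X_n=x)\sim 2Av^\k\,\frac{v+(\k-1)u}{(v-u)^{1+\k}}\;n^{-\k}.
$$
\end{cor}

For $\k\ge2$, we do not give an equivalent in the window $w_n\ll vn-x\le v\sqrt n\log n$, where the Gaussian and polynomial regimes meet. Negative sites are covered only by Theorem \ref{thLLT} (ii).

These theorems rely on their analogue for the hitting times.

\begin{theo}\label{thHit}
Let $\k>0$.

\noindent{\bf (i)} We have
$$
\lim_{x\to\infty}\ \sup_{s\equiv x}\Big|a(x)\,\P(H(x)=s)-2f\Big(\frac{s-b(x)}{a(x)}\Big)\Big|=0 .
$$
{\bf (ii)} Fix $B>1$. Let $x\to\infty$, $s\equiv x$ and $h:=s-b(x)\le x^B$. Assume that $h/a(x)\to+\infty$ if $\k<2$, and that $h\ge\frac12\sqrt x\log x$ if $\k\ge2$. Then
$$
\P(H(x)=s)\sim2\k A\,x\,h^{-1-\k}.
$$
\end{theo}

Our starting point is an idea of Devulder \cite{Dev06}, who used it to study the maximum local time of a diffusion in a drifted Brownian potential. He works under the annealed law with the Ray--Knight description of the local times, and approximates the hitting time and the maximum local time \emph{jointly}, outside an event of polynomially small probability.

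We use this link in the opposite direction, and in discrete form. A long regeneration cycle has a large maximum local time. Outside an event which is polynomially less likely, almost all of its duration consists of loops at one heavily visited site. The total length of these loops has a monotone distribution, so that its point probabilities can be recovered from its tail. This gives Lemma \ref{lemKey}, the main estimate of the paper. The passage from one cycle to $H(x)$ uses classical tools: a perturbation of the renewal equation, and the one big jump method for local probabilities (see Doney \cite{Don}, Denisov, Dieker and Shneer \cite{DDS}, Caravenna and Doney \cite{CD}).

Section \ref{secPrel} collects preliminaries and states the two lemmas on cycles. The two parts of Theorem \ref{thHit} are proved in Sections \ref{secHitLLT} and \ref{secHitLD}, and Theorems \ref{thLLT}--\ref{thSlow} in Section \ref{secPos}. The lemmas on cycles are proved in Sections \ref{secKey} and \ref{secTail}, which do not use Sections \ref{secHitLLT}--\ref{secPos}.

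The letters $c$ and $C$ denote positive finite constants which may change from line to line. They may depend on the law of $\omega_0$ and on fixed parameters such as $\e$, $\theta$, $\delta$ and $B$.

\section{Some preliminaries}\label{secPrel}

\subsection{Preliminaries on tails, stable laws and return probabilities}

\begin{fact}[Kesten \cite{Kes}; Goldie \cite{Gol}, Theorems 2.3 and 4.1, Lemma 9.4]\label{factKG}
Under \eqref{hyp}, $m_\k\in(0,\infty)$, and the limit defining $C_K$ exists in $(0,\infty)$. Moreover, let $\zeta,\zeta'\ge0$ have the same law, and let $\rho$ be distributed as $\rho_0$ and independent of $\zeta$. If $\E|\zeta'^{\,\k}-(\rho\zeta)^\k|<\infty$, then
$$
\lim_{t\to\infty}t^\k\,\P(\zeta>t)=\frac{\E[\zeta'^{\,\k}-(\rho\zeta)^\k]}{\k\,m_\k}.
$$
\end{fact}

\begin{fact}[see Zolotarev \cite{Zol}]\label{factStable}
The density $f$ is continuous and tends to $0$ at $\pm\infty$. It is positive on $\R$ if $\k\ge1$, and exactly on $(0,\infty)$ if $\k<1$. If $\k<2$, then $f(y)\sim\k Ay^{-1-\k}$ as $y\to+\infty$.
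\end{fact}

When $\k<1$, differentiating the Laplace transform of $f$ gives
\begin{equation}\label{eqStableId}
yf(y)=\k A\int_0^yu^{-\k}f(y-u)\,du,\qquad y>0.
\end{equation}

For an interval $J\ni y$, let $G_y^J(k):=P^y_\omega(X_{2k}=y,\ X_i\in J\text{ for all }i\le2k)$, and $G_y:=G_y^\Z$. The walk killed outside $J$ is reversible, so the spectral theorem gives the following.

\begin{fact}\label{factSpec}
There is a probability measure $\mathsf m$ on $[0,1]$, depending on $\omega$, $y$ and $J$, such that $G_y^J(k)=\int u^k\,\mathsf m(du)$. In particular, $G_y^J$ is nonincreasing, and
$$
G_y^J(k)-G_y^J(k+1)\le\frac2k\,G_y^J(\lfloor k/2\rfloor),\qquad k\ge1 .
$$
\end{fact}

\subsection{Some preliminaries on the walk}\label{subWalk}

Given $\omega$, run for each $y\in\Z$ an independent walk from $y$ until it hits $y+1$, and concatenate these paths. This extends $X$ to negative times, as a walk coming from $-\infty$ which first hits $0$ at time $0$. We still write $H(y)$ for the time of its first visit to $y$. Up to a shift of time, its annealed law is invariant under translations of $\Z$. We call $y$ a \emph{cut point} if $X$ never jumps from $y$ to $y-1$.

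A \emph{cycle} is a nearest neighbour path $\gamma=(\gamma(0),\dots,\gamma(\tau))$ from $0$ to a site $D\ge1$, which stays in $[0,D)$ before time $\tau$ and jumps to the left at least once from each site of $(0,D)$. If $W$ is its number of left jumps, then $\tau=D+2W$. We set $Q(\gamma):=\P[(X_0,\dots,X_\tau)=\gamma]$.

The discrete Ray--Knight process $(Z_k,\ k\ge0)$ starts from $Z_0=0$. Given $\omega$ and $Z_0,\dots,Z_{k-1}$, the variable $Z_k$ is a sum of $Z_{k-1}+1$ independent geometric variables on $\{0,1,\dots\}$ with mean $\rho_k$. Under the annealed law, $Z$ is a Markov chain. Let $\nu:=\inf\{k\ge1,\ Z_k=0\}$.

\begin{fact}\label{factRK}
{\bf (i)} (Kesten, Kozlov and Spitzer \cite{KKS}, in particular Lemma 2.) Under $\P$, the numbers of left jumps made before $H(x)$ from the sites $x-1,\dots,0$ have the law of $(Z_1,\dots,Z_x)$. The measure $Q$ is a probability, under which $(D,W)$ has the law of $(\nu,\sum_{k<\nu}Z_k)$. Moreover, $Q(D>k)\le Ce^{-ck}$.

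\noindent{\bf (ii)} A given site $y$ is a cut point with probability $1/\mu$, where $\mu:=\E_Q[D]$. Conditioning on this event does not change the law of the path up to $H(y)$. Under this conditioning, the translated pieces of $X$ between the hitting times of consecutive cut points, on both sides of $y$, are i.i.d.\ with law $Q$.
\end{fact}

Part (ii) is the usual regeneration structure. It holds because pieces separated by a cut point use disjoint parts of the environment, so that their annealed weights multiply.

We note two consequences. First, let $\gamma^0$ be the cycle whose sites $[-i^0,D^0-i^0)$ contain the origin, and let $\tau^0$, $D^0$, $W^0$ be its parameters. Summing over the values of $i^0$, we get for $\phi\ge0$,
\begin{equation}\label{eqPalm}
\E[\phi(\gamma^0,i^0)]=\frac1\mu\,\E_Q\Big[\sum_{i=0}^{D-1}\phi(\gamma,i)\Big],
\qquad\text{so that}\qquad \P(D^0>k)\le Ce^{-ck}.
\end{equation}

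Second, let $\gamma_1,\gamma_2,\dots$ be i.i.d.\ with law $Q$. Set $\Sigma_k:=D_1+\dots+D_k$ and $N(x):=\min\{k,\ \Sigma_k\ge x\}$, so that $N(x)\le x$. For a cycle and $1\le y\le D$, let $\tau^{(y)}$ be the time from its first visit to $D-y$ until its end. Conditioning on $x$ being a cut point, and reading the cycles leftwards from $x$, we see that for $x\ge1$, in law,
\begin{equation}\label{eqRep}
H(x)=\tau_1+\dots+\tau_{N(x)-1}+\tau',\qquad \tau':=\tau_{N(x)}^{(x-\Sigma_{N(x)-1})}\le\tau_{N(x)}.
\end{equation}
In Sections \ref{secHitLLT} and \ref{secHitLD} we take \eqref{eqRep} as the definition of $H(x)$. We write $p_x(s):=\P(H(x)=s)$.

\begin{lemma}\label{lemTail}
As $t\to\infty$, $Q(W>t)\sim\mu A(2t)^{-\k}$. Consequently, $\overline F(t):=Q(\tau>t)/\mu\sim At^{-\k}$.
\end{lemma}

Apart from the value of the constant, this is proved in \cite{KKS} for $\k\le2$. For $\k>2$, a proof under an extra moment assumption is sketched in \cite{BD}. We give a proof for all $\k$ in Section \ref{secTail}. The new ingredient is the following local version, proved in Section \ref{secKey}.

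\begin{lemma}\label{lemKey}
As $m\to\infty$, $Q(W=m)\sim2\k\mu A\,(2m)^{-1-\k}$.
\end{lemma}

We end this section with estimates on local times. For $z\ne y$, let $g_z(y)$ be the mean number of visits to $y$ before hitting $z$, under $P_\omega^y$. Let $g(y):=g_\infty(y)$. The gambler's ruin formula gives
\begin{equation}\label{eqGreen}
g_z(y)=(1+\rho_y)\sum_{j=y}^{z-1}\rho_{y+1}\cdots\rho_j,\qquad y<z\le\infty .
\end{equation}

\begin{lemma}\label{lemLoc}
Let $0<\theta<\k$.

\noindent{\bf (i)} We have $\E[g(0)^\theta]<\infty$ and $\sup_{y\neq0}\E[(g(0)g_0(y))^\theta]<\infty$.

\noindent{\bf (ii)} Start the walk at $y$ and stop it on hitting $z\in(y,\infty]$. Let $L$ be its number of visits to $y$, and $\Lambda$ the time of the last one. With $g=g_z(y)$, we have for all integers $K\ge1$ and $s\ge0$,
\begin{align*}
P^y_\omega(L\ge K)&=(1-1/g)^{K-1}\le Cg^\theta K^{-\theta},\\
P^y_\omega(L\ge K,\ \Lambda=s)&\le g^{-1}(1-1/g)^{K-1}\le Cg^\theta K^{-1-\theta}.
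\end{align*}
{\bf (iii)} For integers $x,\ell,s\ge1$, let $E_0(x,\ell):=\{X_t\ge-\ell\text{ for }0\le t\le H(x)\}$. Then
$$
\P\big[H(x)=s,\ E_0(x,\ell)\big]\le C(x+\ell)^{2+\theta}s^{-1-\theta}.
$$
\end{lemma}

\begin{proof}
(i) Since $g(0)=(1+\rho_0)R_0$, the first claim follows from Fact \ref{factKG}. If $y<0$, then \eqref{eqGreen} shows that $g_0(y)\le g(y)$ and that $g_0(y)$ is independent of $g(0)$. If $y>0$, the Markov property gives
$$
\frac{g_0(y)}{g(y)}=1-P_\omega^y(X\text{ hits }0)\,P_\omega^0(X\text{ hits }y)=\frac{g_y(0)}{g(0)} .
$$
Hence $g(0)g_0(y)=g_y(0)g(y)$, where $g_y(0)\le g(0)$ is independent of $g(y)$. In both cases the expectation is at most $\E[g(0)^\theta]^2$.

(ii) The variable $L$ is geometric with mean $g$. On $\{L\ge K,\ \Lambda=s\}$, the $K$-th visit occurs by time $s$, $X_s=y$, and there is no return after time $s$. By the Markov property at time $s$, this has probability at most $(1-1/g)^{K-1}/g$. Finally, $(1-1/g)^{K-1}\le e^{1-K/g}$, and $(1+u)e^{-u}\le Cu^{-\theta}$ for $u>0$.

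(iii) On this event, the maximum local time before $H(x)$ is at least $K:=\lceil s/(x+\ell)\rceil$, and it is attained at some $y\in[-\ell,x)$. Fix $y$, and cut the path at its first and last visits to $y$ in $[0,H(x)]$. Given $\omega$ and that $y$ is visited, the three pieces are independent. We condition on the first and third ones, apply (ii) to the second one, take expectations and sum over $y$.
\end{proof}

\section{Local asymptotics of $H(x)$ in the typical zone}\label{secHitLLT}

From now on $\ell:=\lfloor(\log x)^2\rfloor$, unless stated otherwise. A quantity is \emph{negligible} if it is $O(x^{-r})$ for every $r>0$.

\subsection{Proof of Theorem \ref{thHit} (i)}

Let $\beta:=0$ if $\k\le1$, and $\beta:=1/v=\E_Q[\tau]/\mu$ if $\k>1$. Define
$$
\xi:=\tau-\beta D,\qquad \varphi(t):=\E_Q[e^{it\xi}],\qquad \eta:=\min(\k,1)/2 .
$$
By Lemma \ref{lemTail}, $Q(\xi>t)\sim\mu At^{-\k}$. The left tail of $\xi$ is exponentially small, and $\xi$ is centered if $\k>1$. The theory of domains of attraction (see \cite{IL}, Chapter 2) then gives the following. As $t\to0$, $\operatorname{Re}(1-\varphi(t))$ is of exact order $|t|^\k$, $t^2\log(1/|t|)$ or $t^2$, according as $\k<2$, $\k=2$ or $\k>2$, and
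\begin{equation}\label{eqPhi1}
|1-\varphi(t)|\le C\log(1/|t|)\operatorname{Re}(1-\varphi(t)).
\end{equation}
Moreover, if $e^{-\Psi}$ denotes the characteristic function of $f$, then for every $t\in\R$,
\begin{equation}\label{eqPhi2}
\frac x\mu\Big[1-\varphi\Big(\frac t{a(x)}\Big)\Big]+it\,\frac{b(x)-\beta x}{a(x)}\longrightarrow\Psi(t),\qquad x\to\infty .
\end{equation}

Let $\psi_x(t):=\E[e^{itH(x)}]$. By \eqref{eqRep}, for $|z|<1$,
$$
\sum_{x\ge1}z^x\psi_x(t)=\frac{F_0(z,t)}{1-F(z,t)},
$$
where
$$
F(z,t):=\E_Q[z^De^{it\tau}],\qquad F_0(z,t):=\E_Q\Big[\sum_{y=1}^Dz^ye^{it\tau^{(y)}}\Big].
$$
Since $D$ has an exponential tail, $F$ and $F_0$ are analytic in $z$ on a disc of radius larger than $1$, and are jointly continuous. Also $F_0(1,0)=\partial_zF(1,0)=\mu$.

Suppose that $F(z,t)=1$ with $|z|\le1$ and $|t|\le\pi/2$. Then $z^De^{it\tau}=1$, $Q$-almost surely. Both $(D,\tau)=(1,1)$ and $(D,\tau)=(2,4)$ have positive probability, so $ze^{it}=z^2e^{4it}=1$. This forces $(z,t)=(1,0)$.

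By Rouch\'e's theorem, for $|t|\le t_0$ with $t_0$ small, $1-F(\cdot,t)$ has a single zero $z(t)$ in a fixed closed disc of radius larger than $1$. This zero is simple, and $z(t)\to1$ as $t\to0$. By compactness, for $t_0\le|t|\le\pi/2$ there is no zero in some other such disc. Write $z(t)=e^{\lambda(t)-i\beta t}$, with $\lambda(t)\to0$ as $t\to0$. The residue theorem gives, uniformly in $|t|\le\pi/2$,
\begin{equation}\label{eqResidue}
\psi_x(t)=\chi(t)\,e^{x(i\beta t-\lambda(t))}\,\un_{\{|t|\le t_0\}}+O(e^{-cx}),
\end{equation}
where $\chi(t):=F_0(z(t),t)/[z(t)\partial_zF(z(t),t)]$ is bounded and tends to $1$ as $t\to0$.

The equation $F(z(t),t)=1$ reads $\E_Q[e^{\lambda D+it\xi}]=1$. By H\"older's inequality, $\E_Q[D|\xi|^\eta]<\infty$. Therefore
$$
1-\varphi(t)=\E_Q\big[(e^{\lambda D}-1)e^{it\xi}\big]=\lambda\big(\mu+O(|t|^\eta)+O(|\lambda|)\big).
$$
Since $|1-\varphi(t)|\le C|t|^\eta$, it follows that
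\begin{equation}\label{eqLambda}
|\lambda(t)|\le C|t|^\eta,\qquad \lambda(t)=\frac{1-\varphi(t)}\mu\,\big(1+O(|t|^\eta)\big).
\end{equation}
By \eqref{eqPhi1} and \eqref{eqLambda}, we may take $t_0$ so small that $\operatorname{Re}\lambda\ge\operatorname{Re}(1-\varphi)/(2\mu)$ on $[-t_0,t_0]$. In each of the three cases this yields, for large $x$,
\begin{equation}\label{eqDom}
x\operatorname{Re}\lambda(t/a(x))\ge c|t|^\eta,\qquad1\le|t|\le t_0a(x).
\end{equation}

By \eqref{eqPhi2}--\eqref{eqDom} and dominated convergence, the function
$$
t\mapsto\psi_x(t/a(x))\,e^{-itb(x)/a(x)}\,\un_{\{|t|\le\pi a(x)/2\}}
$$
converges to $e^{-\Psi}$ in $L^1(\R)$. Since $H(x)\equiv x$, we have
\begin{equation}\label{eqInv}
p_x(s)=\frac1\pi\int_{-\pi/2}^{\pi/2}\psi_x(t)e^{-its}\,dt,\qquad s\equiv x .
\end{equation}
Theorem \ref{thHit} (i) follows. In particular, $\sup_sp_x(s)\le C/a(x)$. \hfill$\Box$

\subsection{A lemma}

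The law of $H(x)$ is insensitive to small shifts in space and time.

\begin{lemma}\label{lemShift}
Let $\Delta_x(s)$ be the maximum of $|p_{x-d}(s-j)-p_x(s)|$ over the integers $d,j\in[0,2\ell]$ with $d\equiv j$. Then $\sum_{s\in\Z}\Delta_x(s)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Write $a=a(x)$. Only $s\equiv x$ contributes. By \eqref{eqResidue} and \eqref{eqLambda}, for $|t|\le\pi/2$,
$$
|\psi_{x-d}(t)e^{itj}-\psi_x(t)|\le C\ell\,|t|^\eta e^{-x\operatorname{Re}\lambda(t)/2}\un_{\{|t|\le t_0\}}+Ce^{-cx}.
$$
So \eqref{eqDom} and \eqref{eqInv} give $\Delta_x(s)\le C\ell a^{-1-\eta}$. The sum over $|s-b(x)|\le a^{1+\eta/2}$ therefore tends to $0$.

There are $O(\ell^2)$ pairs $(d,j)$, so it remains to check that, uniformly in these pairs,
\begin{equation}\label{eqPoly}
\P\big(|H(x-d)+j-b(x)|>a^{1+\eta/2}\big)\le Cx^{-c}.
\end{equation}
Choose $\theta<\min(\k,2)$ with $\theta(1+\eta/2)>\min(\k,2)$, and with $\theta>1$ if $\k>1$. By \eqref{eqRep}, for $1\le y\le x$,
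$$
|H(y)-\beta y|\le\max_{k\le x}|\xi_1+\dots+\xi_k|+\beta\max_{k\le x}D_k .
$$
The right hand side has a moment of order $\theta$ at most $Cx$. This follows from subadditivity if $\theta\le1$, and from the inequalities of Doob and von Bahr--Esseen \cite{vBE} otherwise. Moreover, $|\beta(x-d)+j-b(x)|=o(a^{1+\eta/2})$ and $a\ge x^{1/\min(\k,2)}$. Markov's inequality gives \eqref{eqPoly}.
\end{proof}

\section{Proof of Theorem \ref{thHit} (ii)}\label{secHitLD}

The assumptions imply that $h/a(x)\to\infty$ and $xh^{-\k}\to0$, for every $\k$. Since $h\le x^B$, negligible quantities are $o(xh^{-1-\k})$. In particular, we may discard the complement of $E_1:=\{D_j\le\ell\text{ for all }j\le x\}$.

Fix $\e:=\k/200$ if $\k\le2$, and $\e:=(\k-2)/(10(\k+2))$ if $\k>2$. Call a cycle \emph{long} if $W>\e h$ and $D\le\ell$. Let $\mathcal N$ be the number of long cycles among $\gamma_1,\dots,\gamma_{N(x)-1}$.

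\subsection{One long cycle}

By Lemma \ref{lemKey}, $\sup_{m>\e h}Q(W=m)\le Ch^{-1-\k}$. Together with Lemma \ref{lemShift}, this gives, uniformly in $0\le d\le\ell$ and $s'\in\Z$,
\begin{equation}\label{eqOneLong}
\sum_{\gamma\text{ long}}Q(\gamma)\,p_{x-d-D}(s'-d-\tau)=\sum_{m>\e h}Q(W=m)\,p_x(s'-2m)+o(h^{-1-\k}).
\end{equation}
The right hand side is always $O(h^{-1-\k})$. For $s'=s$ it is equivalent to $2\k\mu Ah^{-1-\k}$, by Lemma \ref{lemKey} and bounded convergence, since $(s-H(x))/h\to1$ in probability.

Remove from the sequence a long cycle $\gamma_j=\gamma$ with $j<N(x)$. The remaining cycles are i.i.d. For them, the conditions $j<N(x)$ and $H(x)=s$ become $j\le N(x-D)$ and $H(x-D)=s-\tau$. Summing over $j$, we get
$$
\E\big[\mathcal N;\,H(x)=s\big]=\sum_{\gamma\text{ long}}Q(\gamma)\,\E\big[N(x-D);\,H(x-D)=s-\tau\big].
$$
Since the $D_j$ have exponential tails, $\P(|N(x-d)-x/\mu|>x^{2/3})$ is negligible, uniformly in $0\le d\le\ell$. By \eqref{eqOneLong}, the last display is therefore equivalent to $2\k Axh^{-1-\k}$.

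Removing two long cycles in the same way, and applying \eqref{eqOneLong} to one of them, we obtain
$$
\E\big[\mathcal N(\mathcal N-1);\,H(x)=s\big]\le x^2\,Q(W>\e h)\,Ch^{-1-\k}=o(xh^{-1-\k}).
$$
Consequently,
\begin{equation}\label{eqMainTerm}
\P\big(H(x)=s,\ \mathcal N\ge1\big)\sim2\k A\,xh^{-1-\k}.
\end{equation}

\subsection{The incomplete cycle}

Let $U(z,t):=\sum_k\P(\Sigma_k=z,\ \tau_1+\dots+\tau_k=t)$. By \eqref{eqRep}, $U(z,t)\le p_z(t)$. The case $N(y)=1$ of the construction leading to \eqref{eqRep} shows that
$$
Q(y\le D\le\ell,\ \tau^{(y)}=t)\le\P[H(y)=t,\ E_0(y,\ell)].
$$
Choose $\theta<\k$ with $B(\k-\theta)<1$. By Lemma \ref{lemLoc} (iii),
\begin{align}
\P\big(H(x)=s,\ \tau'>\e h,\ E_1\big)&\le\sum_{y=1}^\ell\sum_{t>\e h}U(x-y,s-t)\,Q(y\le D\le\ell,\ \tau^{(y)}=t)\notag\\
&\le C\ell^{3+\theta}h^{-1-\theta}=o(xh^{-1-\k}).\label{eqIncomplete}
\end{align}

\subsection{No long cycle}

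It remains to bound the probability of
$$
E_2:=E_1\cap\{H(x)=s,\ \mathcal N=0,\ \tau'\le\e h\}.
$$
Let $\beta_x:=b(x)/x=O(\log x)$, and define
$$
Y_j:=\tau_j\wedge(3\e h)-\beta_xD_j,\qquad \Pi:=\P\Big(\max_{k\le x}(Y_1+\dots+Y_k)\ge h/3\Big).
$$
We first show that
\begin{equation}\label{eqHalves}
\P(E_2)\le C\,\Pi/a(x).
\end{equation}
Let $x':=\lfloor x/2\rfloor$ and $N':=N(x')$. On $E_2$, for large $x$, we have $\Sigma_{N'}\le x'+\ell<x$ and
$$
h=H(x)-b(x)\le\sum_{j\le N(x)}Y_j+\beta_x\ell .
$$
So one of the sums $\sum_{j\le N'}Y_j$ and $\sum_{N'<j\le N(x)}Y_j$ is at least $h/3$.

In the first case, we condition on $\gamma_1,\dots,\gamma_{N'}$. The rest of $H(x)$ is a copy of $H(x-\Sigma_{N'})$, which takes any given value with probability at most $C/a(x)$.

In the second case, we condition on $(\gamma_{N'+j},\ j\ge1)$. This sequence is i.i.d., is independent of the first $N'$ cycles, and must belong to an event of probability $\Pi$. Decomposing according to $z=\Sigma_{N'-1}$ and to $\gamma_{N'}$, we bound the conditional probability of $\{H(x)=s,\ D_{N'}\le\ell\}$ by
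$$
\sum_{z=x'-\ell}^{x'-1}Q(D\ge x'-z)\,\sup_tU(z,t)\le C/a(x).
$$
This proves \eqref{eqHalves}.

Next, Doob's inequality and the bound $e^u\le1+u+u^2e^{u^+}$ give, for $\alpha>0$,
\begin{equation}\label{eqChernoff}
\Pi\le\exp\Big(-\frac{\alpha h}3+\alpha x(\E Y_1)^++\alpha^2x\,\E\big[Y_1^2e^{\alpha Y_1^+}\big]\Big).
\end{equation}
We have $x(\E Y_1)^+=o(h)$. Indeed, by Lemma \ref{lemTail}, this quantity is $O(xh^{1-\k})$ if $\k<1$, it is $O(x\log(h/x))$ if $\k=1$, and it vanishes if $\k>1$.

\smallskip
\noindent\emph{Case $\k\le2$.} Let $y:=h/a(x)$, which tends to infinity, and let $\alpha:=24(\log y)/h$. Then $e^{\alpha Y_1^+}\le y^{72\e}\le y^{\k/2}$. Also
$$
x\,\E[Y_1^2]\le Cx\,\E_Q[(\tau\wedge h)^2]\le Ch^2y^{-\k},
$$
where we used $\log h\le B\log x$ when $\k=2$. The last term in \eqref{eqChernoff} thus tends to $0$, and $\Pi\le y^{-6}$ for large $x$. On the other hand, $a(x)\,xh^{-1-\k}$ equals $y^{-1-\k}$ if $\k<2$. If $\k=2$ it equals $y^{-3}/\log x$, which is at least $y^{-5}/4$. So \eqref{eqHalves} gives $\P(E_2)=o(xh^{-1-\k})$.

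\smallskip
\noindent\emph{Case $\k>2$.} Let $\alpha:=3(\k+2)(\log h)/h$, so that $\alpha^2x=O(1)$. We have
$$
\E\big[Y_1^2e^{\alpha Y_1^+}\big]\le e\,\E[Y_1^2]+h^{9(\k+2)\e}\,\E_Q[\tau^2;\,\tau>1/\alpha]\le C+Ch^{9(\k-2)/10}\alpha^{\k-2}=O(1).
$$
Hence $\Pi\le Ch^{-\k-2}$, and again $\P(E_2)=o(xh^{-1-\k})$.

\smallskip
With \eqref{eqMainTerm} and \eqref{eqIncomplete}, this proves Theorem \ref{thHit} (ii). \hfill$\Box$

\section{Proof of Theorems \ref{thLLT} to \ref{thSlow}}\label{secPos}

\subsection{From hitting times to the position}\label{subDecomp}

Fix $\delta\in(0,1)$. In this subsection, $n\to\infty$ and the estimates are uniform in $x\in[n^\delta,n]$ with $x\equiv n$. We write $h:=n-b(x)$.

Suppose that $X_n=x$, and that $x-z$ is the largest cut point in $[0,x]$. This means that the cycle $\gamma$ which starts at $x-z$ satisfies $\tau>t$ and $\gamma(t)=z$, where $t=n-H(x-z)$. By Fact \ref{factRK} (ii),
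$$
\P(X_n=x)=\frac1\mu\sum_{t=0}^n\sum_{z=0}^xQ(\tau>t,\ \gamma(t)=z)\,p_{x-z}(n-t)+O\big(\P(D^0>x)\big).
$$
The terms with $z>\ell$ require $D>\ell$, so their sum is negligible. Hence, up to a negligible error,
\begin{equation}\label{eqDecomp}
\P(X_n=x)=\sum_{t=0}^n\overline F(t)\,q(t),\qquad q(t):=\sum_{z=0}^\ell Q(\gamma(t)=z\mid\tau>t)\,p_{x-z}(n-t).
\end{equation}
In $q(t)$, only $z\equiv t$ contributes, and then $n-t\equiv x-z$. By Lemma \ref{lemTail}, the weights in $q(t)$ add up to $1$ minus a negligible quantity. Also $|b(x)-b(x-z)|\le C\ell\log x=o(a(x))$ for $z\le\ell$. So Theorem \ref{thHit} (i) gives
\begin{equation}\label{eqqSup}
\max_{0\le t\le n}\Big|a(x)q(t)-2f\Big(\frac{h-t}{a(x)}\Big)\Big|\longrightarrow0,
\end{equation}
and Lemma \ref{lemShift}, with $d=z$ and $j\in\{0,1\}$, gives
\begin{equation}\label{eqqSum}
\sum_{t=0}^n\big|q(t)-p_x(n-2\lfloor t/2\rfloor)\big|\longrightarrow0 .
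\end{equation}
In particular, $\sum_tq(t)\le3$ for large $n$.

\subsection{Proof of Theorem \ref{thSlow}}

Choose $\theta\in(0,\k)$ such that $\theta+\theta'>\k$, where $\theta':=\min(\theta,1)$. Then choose $\delta>0$ such that
\begin{equation}\label{eqDelta}
\delta<\min(\k,1)/2,\qquad \delta(2+\theta)<\theta+\theta'-\k .
\end{equation}
The assumptions imply that $x\le n$ for large $n$. Passing to subsequences, we may treat the two following cases separately.

\subsubsection{Case $x\ge n^\delta$}

Fix $\e\in(0,1/4)$, and split the sum in \eqref{eqDecomp} at $t=\e h$.

For $t>\e h$, we have $\overline F(t)\le Ch^{-\k}$. Since $(n-H(x))/h\to1$ in probability, \eqref{eqqSum} shows that $q$ has total mass $2+o(1)$, and that all but $o(1)$ of this mass is carried by $t=h(1+o(1))$. Hence
$$
\sum_{\e h<t\le n}\overline F(t)q(t)\sim2Ah^{-\k}.
$$

For $t\le\e h$, Theorem \ref{thHit} (ii) applies to every $p_{x-z}(n-t)$ which contributes to $q(t)$. Since it holds along arbitrary sequences, it gives $q(t)\sim2\k Ax(h-t)^{-1-\k}$ uniformly in $t\le\e h$. Moreover,
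$$
x\sum_{t\le\e h}\overline F(t)=b(x)+o\big(h+b(x)\big).
$$
Indeed, the left hand side is $O(xh^{1-\k})$ if $\k<1$, it is $b(x)+O(x\log(h/x))$ if $\k=1$, and it is equivalent to $x\,\E_Q[\tau]/\mu=b(x)$ if $\k>1$.

Up to an error $o((h+b(x))h^{-1-\k})$, the sum $\sum_{t\le\e h}\overline F(t)q(t)$ thus lies between $2\k Ab(x)h^{-1-\k}$ and $(1-\e)^{-1-\k}$ times this quantity. We conclude by letting $\e\to0$.

\subsubsection{Case $0\le x\le2n^\delta$}

Here we must show that $\P(X_n=x)\sim2An^{-\k}$. We compare this probability with $\overline G(k):=\E[G_0(k)]=\P(X_{2k}=0)$. Fix $\e\in(0,1)$. We claim that, uniformly in $0\le x\le2n^\delta$ with $x\equiv n$,
\begin{equation}\label{eqSandwich}
\overline G(\lfloor n/2\rfloor)-o(n^{-\k})\le\P(X_n=x)\le\overline G(\lfloor(1-\e)n/2\rfloor)+o(n^{-\k}).
\end{equation}
For $x=0$ this follows from Fact \ref{factSpec}. For $x\ge1$, the Markov property gives
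$$
P_\omega(X_n=x)=\sum_{s\le n,\ s\equiv n}P_\omega(H(x)=s)\,G_x\Big(\frac{n-s}2\Big).
$$
Since $G_x$ is nonincreasing and $\E[G_x(k)]=\overline G(k)$, both inequalities in \eqref{eqSandwich} hold with $o(n^{-\k})$ replaced by
$$
\mathcal E:=\sum_{s>\e n,\ s\equiv n}\E\big[P_\omega(H(x)=s)\,G_x(k_s)\big],
$$
where $k_s:=(n-s)/2$ for $s\le n$, and $k_s:=\lfloor n/2\rfloor$ for $s>n$.

Take now $\ell:=\lfloor(\log n)^2\rfloor$. By \eqref{eqPalm}, restricting to $E_0(x,\ell)$ changes $\mathcal E$ by at most $Ce^{-c\ell}$. By monotonicity, $(k+1)G_x(k)\le g(x)$, so that $G_x(k)\le(g(x)/(k+1))^{\theta'}$. The variable $g(x)$ depends only on $(\omega_y,\ y\ge x)$, whereas $P_\omega[H(x)=s,\ E_0(x,\ell)]$ depends only on $(\omega_y,\ y<x)$. So Lemma \ref{lemLoc} (i) and (iii) yield
\begin{align*}
\mathcal E&\le C(x+\ell)^{2+\theta}\sum_{s>\e n,\ s\equiv n}s^{-1-\theta}(k_s+1)^{-\theta'}+Ce^{-c\ell}\\
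&\le Cn^{\delta(2+\theta)-\theta-\theta'}\log n .
\end{align*}
By \eqref{eqDelta}, this proves \eqref{eqSandwich}.

Now take $x\in[n^\delta,2n^\delta]$. Then $a(x)$ and $b(x)$ are $o(n)$, so the first case gives $\P(X_n=x)\sim2An^{-\k}$. Inserting this in \eqref{eqSandwich} and letting $\e\to0$, we obtain $\overline G(k)\sim2A(2k)^{-\k}$. A second use of \eqref{eqSandwich} gives $\P(X_n=x)\sim2An^{-\k}$ uniformly in $0\le x\le2n^\delta$. \hfill$\Box$

\subsection{The typical zone}

Let $y:=(n-b(x))/a(x)$, and keep the conventions of Section \ref{subDecomp}, with $\delta$ as in \eqref{eqDelta}.

Assume first that $\k\ge1$. We claim that, uniformly in $n^\delta\le x\le n$,
\begin{equation}\label{eqCentral1}
\P(X_n=x)=\frac{2b(x)}{x\,a(x)}\,\big(f(y)+o(1)\big).
\end{equation}
Fix $\e\in(0,1)$. The terms $t>\e a(x)$ in \eqref{eqDecomp} contribute at most $3\overline F(\e a(x))=O(a(x)^{-\k})$, which is $o(b(x)/(xa(x)))$. For $t\le\e a(x)$, \eqref{eqqSup} shows that $a(x)q(t)/2$ differs from $f(y)$ by at most $\sup_{|u-u'|\le\e}|f(u)-f(u')|+o(1)$. Finally, $\sum_{t\le\e a(x)}\overline F(t)\sim b(x)/x$. Since $f$ is uniformly continuous, \eqref{eqCentral1} follows.

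Assume now that $\k<1$, and fix $y_1>0$. Suppose that $x\le n$ and $y=n/a(x)\le y_1$; then $x\ge n^\delta$ for large $n$. The measures $n^{\k-1}\sum_{t\le n}\overline F(t)\delta_{t/n}$ converge weakly to $Au^{-\k}du$ on $[0,1]$. The functions $u\mapsto f(y(1-u))$, for $0<y\le y_1$, are uniformly bounded and equicontinuous. So \eqref{eqDecomp}, \eqref{eqqSup} and \eqref{eqStableId} give, uniformly,
\begin{align}
n^\k\,\P(X_n=x)&=2Ay\int_0^1u^{-\k}f(y(1-u))\,du+o(1)\notag\\
&=\frac2\k\,y^{1+\k}f(y)+o(1)=2f^*(x/n^\k)+o(1).\label{eqCentral2}
\end{align}

\medskip
\noindent{\bf Proof of Theorem \ref{thUniform}.} It suffices to consider sequences along which $y$ has a limit in $[y_0,\infty]$. If the limit is infinite, the result follows from Theorem \ref{thSlow} and from $f(y)\sim\k Ay^{-1-\k}$. If it is finite, then $n^\delta\le x\le n$ for large $n$, and $f(y)$ stays away from $0$ by Fact \ref{factStable}. The result is then \eqref{eqCentral2} when $\k<1$. When $\k\ge1$ it is \eqref{eqCentral1}, because $b(x)\sim n$. \hfill$\Box$

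\medskip
\noindent{\bf Proof of Theorem \ref{thLLT}.} (i) The function $f^*$ is continuous on $[0,\infty)$ and vanishes at infinity. We use \eqref{eqCentral2} when $y\le1$ and $x\le n$, Theorem \ref{thUniform} when $y\ge1$ and $x\ge1$, and Theorem \ref{thSlow} when $x=0$. For $x>n$ the probability is $0$.

(ii) Let $u:=(x_n-x)/w_n$. If $x\notin[x_n/2,n]$, then $|u|\to\infty$, so we need $\P(X_n=x)=o(1/w_n)$. This is trivial for $x>n$. For $x<0$, \eqref{eqPalm} and Lemma \ref{lemTail} give
$$
\P(X_n=x)\le\P(\tau^0>n)=\E_Q[D;\,\tau>n]/\mu\le Cn^{-\k}\log n=o(1/w_n).
$$
For $0\le x\le x_n/2$, we have $n-b(x)\ge n/2$ because $b(x)/x$ is nondecreasing. Theorem \ref{thSlow} then gives the bound $O(n^{-\k})$.

For $x\in[x_n/2,n]$ we use \eqref{eqCentral1}. The function $b(x)/(xa(x))$ is regularly varying with negative index, and equals $1/w_n$ at $x_n$. Its product with $w_n$ is thus bounded on this interval, and tends to $1$ if $x/x_n\to1$. If $x/x_n$ stays away from $1$, then $|y|$ and $|u|$ both tend to infinity. If $x/x_n\to1$, then $y=u(1+o(1))$, because the right derivative of $b$ is equivalent to $b(x)/x$. In both cases $w_n\P(X_n=x)-2f(u)\to0$. \hfill$\Box$

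\section{Proof of Lemma \ref{lemKey}}\label{secKey}

We show that, for $m$ of order $n$, $Q(W=m)$ is a nonincreasing function of $m$ up to an error $o(n^{-1-\k})$. We work with the two-sided walk.

Choose $\zeta\in(0,1)$ such that $(1-\zeta)(1+2\k)>1+\k$, and then $\theta\in(0,\k)$ such that
\begin{equation}\label{eqChoice}
(1-\zeta)(1+2\theta)>1+\k,\qquad\theta+\zeta>\k .
\end{equation}
Let $n$ be large, and set
$$
K:=\lfloor n^{1-\zeta}\rfloor,\qquad\ell:=\lfloor(\log n)^2\rfloor,\qquad I:=[-\ell,\ell].
$$
In this section $m$ is an integer in $[n/2,2n]$, and $\approx$ means equality up to $o(n^{-1-\k})$, uniformly in $m$.

Let $S(y)\le\infty$ be the time of the $K$-th visit to $y$, and let $\Lambda$ be the time of the last visit to $0$. We introduce
\begin{align*}
E_3&:=\big\{S(0)<\infty,\text{ and }S(0)<S(y)\text{ for all }y\in I\setminus\{0\}\big\},\\
E_4&:=\big\{\text{some }y\in I\setminus\{0\}\text{ has at least $K$ visits before time $0$,}\\
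&\hspace{5cm}\text{or at least $K$ visits after time }\Lambda\big\},\\
E_5&:=\{D^0\le\ell\}.
\end{align*}
On $E_3$, the origin is the site at which the maximum local time in $I$ first reaches the level $K$. The event $E_4$ says that there is a second trap nearby.

\subsection{Two traps are unlikely}

Cut the path at times $0$ and $\Lambda$. Given $\omega$, the three pieces are independent, and $E_4$ depends only on the first and third ones.

A site $y<0$ is not visited after time $\Lambda$, and its number of visits before time $0$ is geometric with mean $g_0(y)$. A site $y>0$ is not visited before time $0$, and its number of visits after time $\Lambda$ is also geometric with mean $g_0(y)$. Indeed, the third piece is the walk conditioned never to return to $0$. Under this conditioning, the probability of a return from $y$ to $y$ is the unconditioned probability of a return before hitting $0$. As in Lemma \ref{lemLoc} (ii), we get
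$$
P_\omega(E_4)\le CK^{-\theta}\sum_{y\in I\setminus\{0\}}g_0(y)^\theta .
$$
By Lemma \ref{lemLoc} (i) and (ii), it follows that
\begin{equation}\label{eqTwoTraps}
\E\Big[P_\omega(E_4)\,\frac1{g(0)}\Big(1-\frac1{g(0)}\Big)^{K-1}\Big]\le C\ell K^{-1-2\theta}.
\end{equation}

Suppose that $\gamma^0$ runs from $-i$ to $j$ and that $W^0=m$. Then
$$
\Lambda=2m+i+j+H(-i)-T_j,
$$
where $T_j$ is the time the third piece takes to reach $j$. For fixed $(i,j)$, the right hand side is a function of the first and third pieces. On $E_5$ there are at most $\ell^2$ possible pairs $(i,j)$. We condition on these two pieces, and use Lemma \ref{lemLoc} (ii), \eqref{eqTwoTraps} and \eqref{eqChoice}. This gives
\begin{equation}\label{eqBad}
\P\big(S(0)<\infty,\ E_4\cap E_5,\ W^0=m\big)\le C\ell^3K^{-1-2\theta}\approx0 .
\end{equation}

\subsection{Choice of an origin in the cycle}

A cycle with $D\le\ell$ and $W=m$ lasts more than $K\ell$ steps, so its maximum local time is at least $K$. Call \emph{anchor} the first of its sites to receive $K$ visits. Each such cycle has exactly one anchor, so \eqref{eqPalm} gives
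$$
Q(W=m,\ D\le\ell)/\mu=\P\big(0\text{ is the anchor of its cycle},\ E_5,\ W^0=m\big).
$$
On $E_3\cap E_5$, the origin is the anchor. Conversely, suppose that the origin is the anchor but that $E_3$ fails. Then $S(y)<S(0)$ for some $y\in I$ outside the cycle. This site lies in an earlier cycle, so all its visits occur before time $0$, and $E_4$ holds. By \eqref{eqBad} and the exponential tail of $D$,
\begin{equation}\label{eqAnchor}
Q(W=m)/\mu\approx\P\big(E_3\cap E_4^c\cap E_5,\ W^0=m\big).
\end{equation}

\subsection{Reduction to the loops at the anchor}

On $\{S(0)<\infty\}$, we now cut the path at times $S(0)$ and $\Lambda$. Given $\omega$ and this event, the three pieces are again independent. The middle piece is a loop at $0$. Let $2M$ be its length and $\mathcal J$ its range. For every interval $J\ni0$,
$$
P_\omega(M=k,\ \mathcal J\subset J\mid S(0)<\infty)=G_0^J(k)/g(0).
$$
Let $\pi_J(k):=P_\omega(M=k,\ \mathcal J=J\mid S(0)<\infty)$. With the convention $G_0^J=0$ if $0\notin J$,
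$$
\pi_{[i,j]}=\big(G_0^{[i,j]}-G_0^{[i+1,j]}-G_0^{[i,j-1]}+G_0^{[i+1,j-1]}\big)/g(0).
$$
So Fact \ref{factSpec} gives, for $J\subset I$ and $k\ge n/4$,
\begin{equation}\label{eqLip}
|\pi_J(k)-\pi_J(k+1)|\le\frac Cn\,\Theta,\qquad\Theta:=\frac{G_0^I(\lfloor n/8\rfloor)}{g(0)} .
\end{equation}

Let us bound $\E[\Theta]$. The ratio $G_0^I(k)/g(0)$ is the quenched probability that $\Lambda=2k$ and that $X$ stays in $I$ during $[0,2k]$. It is nonincreasing in $k$. Summing over $n/16\le k\le n/8$, we get
$$
\Theta\le\frac Cn\,P_\omega\big(X\text{ stays in }I\text{ during }[0,n/8]\big).
$$
On the last event, some site of $I$ is visited at least $n/(8(2\ell+1))$ times. By Lemma \ref{lemLoc} (i) and (ii),
\begin{equation}\label{eqTheta}
\E[\Theta]\le C\ell^{1+\theta}n^{-1-\theta}.
\end{equation}

The middle piece is part of $\gamma^0$ and makes $M$ left jumps. The sites from which it jumps to the left are exactly those of $\mathcal J$, except its leftmost point. Hence the cut points depend on the middle piece only through $\mathcal J$. It follows that the event $E_3\cap E_4^c\cap E_5$ and the remainder $r:=W^0-M$ are functions of the first piece, of $\mathcal J$ and of the third piece.

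On this event $\mathcal J\subset I$, and each of the at most $\ell$ sites of the cycle has at most $K$ visits in the first piece and at most $K$ in the third one. Thus $0\le r\le2K\ell\le n/4$.

We condition on $\omega$ and on the first and third pieces, and sum over the $O(\ell^2)$ values $J$ of $\mathcal J$. The event $\{W^0=m\}$ then contributes $\pi_J(m-r)$, whereas $\{M=m\}$ contributes $\pi_J(m)$. By \eqref{eqLip}, \eqref{eqTheta} and \eqref{eqChoice},
\begin{align}
&\big|\P(E_3\cap E_4^c\cap E_5,\ W^0=m)-\P(E_3\cap E_4^c\cap E_5,\ M=m)\big|\notag\\
&\hspace{3cm}\le C\ell^2\,\frac{K\ell}n\,\E[\Theta]\le C\ell^{4+\theta}n^{-1-\theta-\zeta}\approx0 .\label{eqRemainder}
\end{align}

We can now drop $E_4^c$ and $E_5$. Indeed, $\P(E_5^c)\approx0$ by \eqref{eqPalm}. Moreover,
$$
P_\omega(S(0)<\infty,\ E_4,\ M=m)=P_\omega(E_4)\Big(1-\frac1{g(0)}\Big)^{K-1}\frac{G_0(m)}{g(0)},
$$
whose expectation is $\approx0$ by \eqref{eqTwoTraps}. With \eqref{eqAnchor} and \eqref{eqRemainder}, this proves that
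\begin{equation}\label{eqMonotone}
Q(W=m)/\mu\approx\P(E_3,\ M=m)=\E\Big[P_\omega(E_3)\,\frac{G_0(m)}{g(0)}\Big]=:\Phi_n(m).
\end{equation}

\subsection{Conclusion}

By Fact \ref{factSpec}, $\Phi_n$ is nonincreasing. Let $\e\in(0,1/2)$. Summing \eqref{eqMonotone} over $n<m\le(1+\e)n$, and then over $(1-\e)n\le m<n$, we obtain
$$
\frac{Q(n<W\le(1+\e)n)}\mu-o(n^{-\k})\le\lfloor\e n\rfloor\,\Phi_n(n)\le\frac{Q((1-\e)n\le W<n)}\mu+o(n^{-\k}).
$$
We apply Lemma \ref{lemTail}, let $n\to\infty$, and then let $\e\to0$. This gives $\Phi_n(n)\sim\k A2^{-\k}n^{-1-\k}$. Lemma \ref{lemKey} follows from \eqref{eqMonotone} with $m=n$. \hfill$\Box$

\section{Proof of Lemma \ref{lemTail}}\label{secTail}

The decomposition \eqref{eqTelescope} below is a variant of the one in \cite{KKS}. The application of Goldie's theorem to the invariant law of $Z$ is as in Basrak and Kevei \cite{BK}. By Fact \ref{factRK} (i), we may take $W=\sum_{k<\nu}Z_k$.

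By the same fact, the law of $Z_k$ increases to that of the total number $Z_\infty$ of jumps from $0$ to $-1$, which is therefore the invariant law of $Z$. At each visit to $0$, the walk jumps to the left with probability $1-\omega_0$, and leaves for ever with probability $\omega_0/R_0$. So, given $\omega$, $Z_\infty$ is geometric on $\{0,1,\dots\}$ with mean $\rho_0R_0=R_{-1}-1$. Since $\P(1/R_0<u)\sim C_Ku^\k$ as $u\to0$, we get
\begin{equation}\label{eqZinf}
\P(Z_\infty\ge j)=\E\big[(1-1/R_0)^j\big]\sim\Gamma(1+\k)\,C_K\,j^{-\k},\qquad j\to\infty.
\end{equation}
In particular, $\sup_k\E[Z_k^{3\k/4}]<\infty$.

Define
$$
Z'_k:=Z_k\un_{\{k\le\nu\}},\qquad V_k:=Z'_k-\rho_kZ'_{k-1}=(Z_k-\rho_kZ_{k-1})\un_{\{k\le\nu\}}.
$$
Given $\rho_k$ and the past, $Z_k-\rho_k(Z_{k-1}+1)$ is a sum of $Z_{k-1}+1$ independent centered variables. Their $L^p$ norms, for $p=\max(\k,2)$, are at most $C(1+\rho_k)$. The Marcinkiewicz--Zygmund inequality, H\"older's inequality and the exponential tail of $\nu$ give
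\begin{equation}\label{eqV}
\E|V_k|^\k\le C\,\E\big[(1+Z_{k-1})^{\k/2};\,\nu\ge k\big]\le Ce^{-ck}.
\end{equation}
By induction, $Z'_k\in L^\k$ for every $k$.

We now compute $\lim_j\E[Z_j'^{\,\k}]$. Let $\Xi_k:=Z_k'^{\,\k}-(\rho_kZ'_{k-1})^\k$. Since $\E[\rho_k^\k]=1$, we have $\E[Z_j'^{\,\k}]=\sum_{k\le j}\E[\Xi_k]$. If $\k\le1$, then $|\Xi_k|\le|V_k|^\k$. If $\k>1$, Minkowski's inequality gives $\sup_j\|Z'_j\|_\k\le\sum_k\|V_k\|_\k<\infty$, and H\"older's inequality then gives $\E|\Xi_k|\le C\|V_k\|_\k$. In both cases $\sum_k\E|\Xi_k|<\infty$.

The invariant law of $Z$ is $1/\mu$ times the mean occupation measure of $Z_0,\dots,Z_{\nu-1}$. Hence, if $\widetilde Z$ is the chain started from this law,
$$
\sum_{k\ge1}\E[\Xi_k]=\mu\,\E\big[\widetilde Z_1^{\,\k}-(\rho_1\widetilde Z_0)^\k\big],
$$
and the same identity holds with absolute values. Fact \ref{factKG} thus applies to $(\widetilde Z_0,\widetilde Z_1)$. Comparing it with \eqref{eqZinf}, we obtain
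\begin{equation}\label{eqLimit}
\lim_{j\to\infty}\E[Z_j'^{\,\k}]=\mu\,\k\,m_\k\,\Gamma(1+\k)\,C_K .
\end{equation}

Finally, $R_{k-1}=1+\rho_kR_k$, so that $V_kR_k=Z'_kR_k-Z'_{k-1}R_{k-1}+Z'_{k-1}$. Summing over $k>j$ gives, for every $j\ge1$,
\begin{equation}\label{eqTelescope}
W=\sum_{k<j}Z'_k+Z'_jR_j+\sum_{k>j}V_kR_k .
\end{equation}
Here $R_k$ is independent of $(Z'_k,V_k)$, and $\P(R_k>t)\le Ct^{-\k}$ for all $t>0$. The first sum in \eqref{eqTelescope} belongs to $L^\k$, so its tail is $o(t^{-\k})$. By dominated convergence, $t^\k\P(Z'_jR_j>t)\to C_K\E[Z_j'^{\,\k}]$. By \eqref{eqV}, for every $\e>0$,
$$
t^\k\,\P\Big(\sum_{k>j}|V_k|R_k>\e t\Big)\le t^\k\sum_{k>j}\P\big(|V_k|R_k>\e t/k^2\big)\le C\e^{-\k}\sum_{k>j}k^{2\k}e^{-ck}.
$$
We let $t\to\infty$, then $j\to\infty$, and then $\e\to0$. In view of \eqref{eqLimit},
$$
\lim_{t\to\infty}t^\k\,Q(W>t)=\mu\,\k\,m_\k\,\Gamma(1+\k)\,C_K^2=2^{-\k}\mu A .
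$$
The statement about $\tau=D+2W$ follows, since $D$ has an exponential tail. \hfill$\Box$

\end{document}
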